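\documentstyle[aps,prb]{revtex}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\bu{{\bf u}}
\def\bw{{\bf w}}
\def\bv{{\bf v}}
\def\bV{{\bf V}}
\def\bF{{\bf F}}
\def\bj{{\bf j}}
\def\bp{{\bf p}}
\def\br{{\bf r}}
\def\fo{{\bf f}}
\def\zh{\hat{\bf z}}

\begin{document}

\title{A VISCOSITY BOUND ON CORRECTIONS TO THE SUPERFLUID MAGNUS FORCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We return to the many-body argument of Thouless, Ao and Niu for the
transverse force on a moving vortex, and find the term that it omits.
For a pinning potential of any shape, at any temperature, and for a
velocity that varies at a nonzero rate $\lambda$, the linear response is
the Magnus force given by the equilibrium circulation of momentum, plus
a correlation function of the shear stress outside the core, plus
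explicit inertial and equilibrium terms. From this we derive an
inequality, $D^2+D'^2\le\Lambda D$, for the drag and transverse
coefficients of everything that is not the Magnus force. Here $\Lambda$
is, to leading order, $8\pi$ times a microscopically defined viscosity
divided by $\ln(1/\lambda)$. The transverse force is therefore
proportional to the superfluid density at low frequencies unless this
viscosity diverges at least logarithmically. For the
Landau--Khalatnikov kinetic theory we prove the convergence outright,
for any stable core and without matching a collisionless region to a
hydrodynamic one. The many-body identity and inequality extend to a
disordered substrate.
\end{abstract}

\section{Introduction}

Most dissipation in superfluids involves the motion of quantized
vortices. Theories of mutual friction, of the decay of persistent
currents and of superfluid turbulence all start from the force on a
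vortex that moves slowly through the fluid. At zero temperature this is
the Magnus force. What the normal fluid adds to it has been disputed for
sixty years, and a recent review of neutron star superfluids still treats
the existence of a transverse contribution as uncertain \cite{link}.

Calculations of the scattering of excitations by a vortex give such a
contribution. The general argument of Thouless, Ao and Niu \cite{tan},
developed with Geller and Wexler in ref.~\cite{tangw}, does not. The
closest approach to a reconciliation was made by Thouless, Geller, Vinen,
Fortin and Rhee \cite{tgvfr} and by Sonin \cite{sonin01}, who found from
two-fluid hydrodynamics that viscous flow screens the force
logarithmically. That work gives up the exact many-body description. For
a bare vortex it also has to join a collisionless region abruptly to a
hydrodynamic one, and ref.~\cite{tgvfr} points out that it has no
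satisfactory theory of the region in between.

We show here that the many-body argument can be completed, and that the
logarithmic screening then follows as an inequality which makes no
reference to the structure of the core. We need neither cylindrical
symmetry nor an assumption about the circulation of the normal fluid in
the moving state, and we do not have to work at zero frequency.

The tools are old ones. We use the response theory of Kirkwood and Kubo
\cite{kubo}, the commutation relations of momentum densities
\cite{dashen}, and Mori's projection \cite{mori}. Spreading a
displacement over many octaves of distance is the device behind the
absence of long-range order in two dimensions \cite{mw}, and our bound is
a relative of Helmholtz's theorem of minimum dissipation \cite{lamb}.
For ordinary fluids, Itami and Sasa \cite{itami} have connected the force
correlations on a sphere with the stress correlations in the bulk, and
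the logarithm in the drag on a cylinder has been studied in kinetic
theory \cite{cercignani,guo,lucas}. We have not found the identity of
sec.~3 or the bounds of secs.~4--6 in earlier work.

\section{Forces on a pinned vortex}

We use the language of two dimensions. For a straight line in three
dimensions all quantities are per unit length. The force on a vortex of
circulation $\kappa$ is usually written as
\be
\rho_s\kappa\,\zh\times(\bv_V-\bv_s)-D(\bv_V-\bv_n)
-D'\,\zh\times(\bv_V-\bv_n)\;,\label{eq:force}
\ee
where $\bv_V$, $\bv_s$, $\bv_n$ are the velocities of the vortex and of
the two fluids far from it. The coefficient of a steady $\bv_s$ was fixed
by Wexler's thermodynamic argument \cite{wexler}, and is not in dispute.
Galilean invariance then leaves just one problem, in which both fluids
are at rest at infinity and a pinning potential carries the vortex with
velocity $\bV$. If the potential has no symmetry, $D$ and $D'$ may depend
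on the direction of $\bV$.

Three answers have been given. For noninteracting phonons Iordanskii
\cite{iordanskii} found $D'=-\rho_n\kappa$, and this has been confirmed
by several methods \cite{scatt}. In a fermion superfluid the core states
give a further term \cite{kopnin}. References \cite{tan,tangw} equate the
whole transverse coefficient to the circulation of momentum density at
large distances, and obtain $D'=0$ on the assumption that the normal
fluid does not circulate. The hydrodynamic treatments
\cite{tgvfr,sonin01}, following Hall and Vinen \cite{hall}, amount to
\be
{1\over D+iD'}\approx{1\over D_0+iD_0'}+{\ln(R/a)\over4\pi\eta}\;.
\label{eq:hv}
\ee
Here $D_0$, $D_0'$ describe an inner region of radius $a$, $\eta$ is the
viscosity, and $R$ is an outer cutoff.

We take $\bV$ proportional to $e^{\lambda t}$ with $\lambda>0$, so that
$\lambda$ plays the part of a frequency, and we work to first order in
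$\bV$. Our main result for the many-body system is
\be
D^2+D'^2\le\Lambda D\;,\qquad
\Lambda=4\pi\eta_*c+{\pi\over2}\lambda\rho_*R^2c^2\;,\qquad
c={1\over\ell-\tanh\ell}\;,\label{eq:main}
\ee
with $\ell=\ln(R/a)$. The radius $a$ must enclose the pinning potential,
and $R>a$ is at our disposal. The density $\rho_*$ is an equilibrium
susceptibility, and $\eta_*$ is a viscosity, defined in sec.~4 from the
stress correlations. Equation (\ref{eq:main}) confines $(D,D')$ to a disc
of diameter $\Lambda$ that touches the origin, so that
\be
0\le D\le\Lambda\;,\qquad |D'|\le\Lambda/2\;.
\ee
With $R\propto\lambda^{-1/2}$ the disc shrinks to a point as
$\lambda\to0$, provided that $\eta_*$ grows more slowly than
$\ln(1/\lambda)$. In sec.~5 we show that in kinetic theory the disc does
shrink, with no such proviso, and that its diameter is at most
\be
\Lambda={16\pi\eta+o(1)\over\ln(1/\lambda)}\;,\label{eq:kin}
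\ee
where $\eta$ is the ordinary viscosity of the uniform fluid.

\section{The Magnus force and the stress correlations}

Consider bosons or fermions with the Hamiltonian
\be
H=\sum_\alpha\Bigl[{p_\alpha^2\over2m}+U(\br_\alpha-{\bf X})\Bigr]
+\sum_{\alpha<\beta}\Phi(|\br_\alpha-\br_\beta|)+H_{\rm out}\;.
\ee
The interaction $\Phi$ has short range, and $U$ is the pinning potential,
centered at ${\bf X}$ near the origin. The term $H_{\rm out}$ acts only
beyond some large radius $R_0$. It contains the walls and whatever is
needed to maintain the circulation, such as a symmetry-breaking field
whose phase winds by $2\pi$. The vortex state can then be taken to be a
Gibbs state. The force on the pin is
$\bF=-\partial H/\partial{\bf X}$.

We use three properties of the equilibrium state, which express the fact
that we have a pinned vortex in a uniform superfluid. First, when the
walls recede to infinity the mean momentum density $\bj$ moves rigidly
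with the pin. Second, its circulation $\Gamma$ around the circle $r=R_0$
tends to $\rho_s\kappa$ for large $R_0$. The normal fluid is at rest in a
Gibbs state, so this is just the meaning of $\rho_s$. Third, the static
susceptibility of the momentum density is finite, as stated in
eq.~(\ref{eq:rho}) below. We measure the Magnus force by $\Gamma$.

For Hermitian operators, with their thermal averages subtracted, Kubo's
scalar product and the Liouville operator are
\be
(A|B)=\int_0^\beta\langle A\,e^{-\tau H}Be^{\tau H}\rangle\,d\tau\;,
\qquad LA={i\over\hbar}[H,A]\;.
\ee
The product is real, symmetric and positive, $L$ is antisymmetric, and
\be
(A|LB)={i\over\hbar}\langle[A,B]\rangle\;.\label{eq:kubo}
\ee
Let $\phi$ describe the departure of the density matrix from equilibrium
at the instantaneous position of the pin, so that the corresponding change
in $\langle A\rangle$ is $(A|\phi)$. The equilibrium state itself changes
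according to $\partial\langle A\rangle/\partial{\bf X}=(A|\bF)$, and so
the linearized Liouville equation is
\be
(\lambda+L)\phi=-\bV\cdot\bF\;.\label{eq:liouville}
\ee
The force due to the motion is $\fo=(\bF|\phi)$. The scalar product of
eq.~(\ref{eq:liouville}) with $\phi$ gives the power supplied,
\be
W=-\bV\cdot\fo=\lambda\|\phi\|^2\;.\label{eq:power}
\ee
We write
\be
\fo'=\fo-\Gamma\,\zh\times\bV=-D\bV-D'\,\zh\times\bV\;,
\ee
and note that $W=-\bV\cdot\fo'$.

The essential step in refs.~\cite{tan,tangw} is to replace a displacement
of the pin by a displacement of all the particles. This brings in the
total momentum of an infinite system, which needs a cutoff. We supply one
by means of a {\it test field} $\bu(\br)$, which has zero divergence, is
equal to a constant $\bu_0$ for $r\le a$, and vanishes for $r\ge R_0$.
The operator
\be
P[\bu]=\sum_\alpha\bu(\br_\alpha)\cdot\bp_\alpha
\ee
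translates the whole neighborhood of the core, and shears the fluid
farther out. We take $\rho_*$ to be a constant, independent of $R_0$,
such that
\be
\|P[\bu]\|^2\le\rho_*\int u^2\,d^2r\;.\label{eq:rho}
\ee
For slowly varying fields in the uniform fluid the ratio of the two sides
is $\rho_n/\rho_*$.

Commutation with $H$ gives
\be
LP[\bu]=S[\bu]-\bu_0\cdot\bF\;,\label{eq:ward}
\ee
\be
S[\bu]={1\over m}\sum_\alpha p_{\alpha i}\,e_{ik}(\br_\alpha)\,p_{\alpha k}
-\sum_{\alpha<\beta}[\bu(\br_\alpha)-\bu(\br_\beta)]\cdot
\nabla\Phi(|\br_\alpha-\br_\beta|)\;,
\ee
where $e_{ik}=(\partial_iu_k+\partial_ku_i)/2$. The second term is an
integral of $e_{ik}$ along the line joining two particles. Thus $S[\bu]$
is the microscopic stress tensor integrated against the traceless strain
$e$. The pressure does not enter, and neither does the stress inside
$r=a$.

Three scalar products can be found exactly. Write $\omega$ for the curl
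of $\bj$, and ${\bf a}\times{\bf b}$ for the scalar $a_xb_y-a_yb_x$. Let
$\bw$ be a second test field. We have
\be
[P[\bu],P[\bw]]=-i\hbar P[\bu\cdot\nabla\bw-\bw\cdot\nabla\bu]\;,\qquad
\bu\cdot\nabla\bw-\bw\cdot\nabla\bu=-{\rm curl}\,(\zh\,\bu\times\bw)\;.
\ee
Equation (\ref{eq:kubo}) and an integration by parts then give
\be
(P[\bu]|LP[\bw])=-\int\omega\;\bu\times\bw\;.\label{eq:s1}
\ee
Here and below, integrals containing $\omega$ are over $r<R_0$, so that
$\int\omega=\Gamma$. Since $\bj$ moves with the pin,
\be
(P[\bu]|\bV\cdot\bF)=\bV\cdot{\partial\over\partial{\bf X}}\int\bu\cdot\bj
=\int\bj\cdot(\bV\cdot\nabla)\bu=\int\omega\;\bu\times\bV\;.\label{eq:s2}
\ee
This is the only place where the walls are taken to infinity, which is
done at fixed $\lambda$ and $R_0$. In a finite container one keeps the
first form. From eqs.~(\ref{eq:ward}), (\ref{eq:s1}) and (\ref{eq:s2}),
\be
(S[\bu]|P[\bw])=\int\omega\;(\bu-\bu_0)\times\bw\;.\label{eq:s3}
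\ee

Now take the scalar product of eq.~(\ref{eq:ward}) with $\phi$, move $L$
across, and use eq.~(\ref{eq:liouville}). This gives
$\bu_0\cdot\fo=(S[\bu]-\lambda P[\bu]|\phi)-(P[\bu]|\bV\cdot\bF)$. Because
$\bu_0\cdot\zh\times\bV=-\bu_0\times\bV$, eq.~(\ref{eq:s2}) turns this
into
\be
\bu_0\cdot\fo'=(S[\bu]|\phi)-\lambda(P[\bu]|\phi)
-\int\omega\;(\bu-\bu_0)\times\bV\;.\label{eq:balance}
\ee
The Magnus force has appeared as the rate of change of the momentum that
the equilibrium flow carries within the support of $\bu$.

To eliminate $\phi$, choose any test field with $\bw_0=\bV$, and put
$G=(\lambda+L)^{-1}$. By eq.~(\ref{eq:ward}) the solution of
eq.~(\ref{eq:liouville}) is $\phi=P[\bw]-G(S[\bw]+\lambda P[\bw])$, and so
\bea
\bu_0\cdot\fo'&=&\int\omega\;(\bu-\bu_0)\times(\bw-\bV)
-\lambda(P[\bu]|P[\bw])\nonumber\\
&&-\bigl(S[\bu]-\lambda P[\bu]\,\big|\,G(S[\bw]+\lambda P[\bw])\bigr)\;.
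\label{eq:identity}
\eea
This holds for every $\lambda>0$ and every pair of test fields. The first
term involves only the equilibrium vorticity outside $r=a$. That comes
from the slight variation of $\rho_s$ with the speed of flow, and falls
off like $r^{-4}$ in two-fluid thermodynamics.

Suppose that $(S|GS)$ stays bounded as $\lambda\to0$ for the two fields
chosen. We have $\lambda\|GA\|^2=(A|GA)$, the same for the transpose of
$G$, and $\|\lambda G\|\le1$. The terms containing $P$ are therefore
$O(\lambda^{1/2})$, and
\be
\bu_0\cdot\fo'=\int\omega\;(\bu-\bu_0)\times(\bw-\bV)
-\int_0^\infty e^{-\lambda t}\bigl(S[\bu](t)\big|S[\bw]\bigr)\,dt
+O(\lambda^{1/2})\;.\label{eq:gk}
\ee
The Green--Kubo integral is what is missing from
refs.~\cite{tan,tangw}. Moving the cutoff to large distances is not enough
to remove it, because $e$ decreases as the reciprocal of the distance
while the area grows as its square. If the scattering result for
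noninteracting phonons is accepted, this integral must supply the
Iordanskii force. It has to be estimated, and we do that next.

\section{A bound on the force due to the normal fluid}

The correlation function in eq.~(\ref{eq:gk}) includes the slow diffusion
of momentum. To obtain a viscosity we project this out, in the usual way
\cite{mori}. Choose a finite-dimensional space ${\cal U}$ of test fields,
to represent the coarse-grained flows. Let $Q$ be the projector on the
complement of the operators $P[\bw]$ with $\bw$ in ${\cal U}$, and put
$G_Q=Q(\lambda+QLQ)^{-1}Q$. For any $\bu$, $\bw$ in ${\cal U}$ and any
$\bV$, no longer required to equal $\bw_0$, define
\bea
Y&=&S[\bw]+(\bV-\bw_0)\cdot\bF\;,\qquad
\Delta=(Y|G_QY)=\lambda\|G_QY\|^2\;,\nonumber\\
\Sigma&=&\int\omega\;(\bu-\bu_0)\times(\bw-\bV)-(S[\bu]|G_QY)\;.
\eea
These describe a state in which the pin moves with velocity $\bV$ while
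the coarse-grained flow is held at $\bw$. The quantity $\Delta$ is the
power dissipated, and $\Sigma$ is the stress outside $r=a$, integrated
against the strain of $\bu$. We define $\eta_*$ as the least number,
possibly infinite, such that
\be
\Sigma^2\le2\eta_*\,\Delta\int e_{ik}e_{ik}\,d^2r\label{eq:eta}
\ee
for all $\bu$, $\bw$ and $\bV$, where $e$ is the strain of $\bu$.

The following comparison explains the name, but is not used in the
derivation. In a Newtonian fluid
$\Sigma=-2\eta\int e_{ik}(\bu)e_{ik}(\bw)$ and
$\Delta\ge2\eta\int e_{ik}(\bw)e_{ik}(\bw)$, since friction at the core
can only add to the dissipation. The Schwarz inequality then gives
$\eta_*\le\eta$. In general eq.~(\ref{eq:eta}) says only that a large
stress cannot be had with little dissipation. The relation between stress
and strain rate need not be local, instantaneous or symmetric.

Decompose the actual solution of eq.~(\ref{eq:liouville}) as
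$\phi=P[\bw]+\psi$, with $\bw$ in ${\cal U}$ and $Q\psi=\psi$. Applying
$Q$ to eq.~(\ref{eq:liouville}) and using eq.~(\ref{eq:ward}), we find
$\psi=-G_QY$. The two parts of $\phi$ are orthogonal, so
eq.~(\ref{eq:power}) becomes
\be
W=\Delta+\lambda\|P[\bw]\|^2\;.
\ee
For $\bu$ in ${\cal U}$ we have $(P[\bu]|\psi)=0$, and
eqs.~(\ref{eq:s3}) and (\ref{eq:balance}) give
\be
\bu_0\cdot\fo'=\Sigma-\lambda(P[\bu]|P[\bw])\;.
\ee
We bound the first term by eq.~(\ref{eq:eta}) and the second by the
Schwarz inequality and eq.~(\ref{eq:rho}). A second use of the Schwarz
inequality, on the sum of the two, gives
\be
(\bu_0\cdot\fo')^2\le W\int\bigl(2\eta_*e_{ik}e_{ik}
+\lambda\rho_*u^2\bigr)\,d^2r\;.\label{eq:var}
\ee

It remains to choose $\bu$. For a unit vector $\bu_0$, with the angle
$\theta$ measured from it and with $\xi=\ln(r/a)$, take
\be
u_r=g\cos\theta\;,\qquad u_\theta=-(g+g')\sin\theta\;,\label{eq:field}
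\ee
where $g(\xi)=1$ for $\xi\le0$ and $g=0$ for $\xi\ge\ell$. This field has
zero divergence. Its strain is
$e_{rr}=-e_{\theta\theta}=g'\cos\theta/r$ and
$e_{r\theta}=-g''\sin\theta/2r$, so that
\be
2\int e_{ik}e_{ik}\,d^2r=4\pi\int_0^\ell\Bigl(g'^2+{g''^2\over4}\Bigr)d\xi\;,
\qquad
\int u^2\,d^2r=\pi a^2\int_0^\ell e^{2\xi}g'^2\,d\xi\;.
\ee
In the second integral a total derivative has been dropped. We take the
profile of Stokes flow between two cylinders,
\be
g'=-c\Bigl[1-{\cosh(2\xi-\ell)\over\cosh\ell}\Bigr]\;,
\ee
for which $g'$ vanishes at both ends and $\int g'd\xi=-1$. Since
$g'-g'''/4=-c$ and $|g'|\le c$, we get
\be
2\int e_{ik}e_{ik}\,d^2r=4\pi c\;,\qquad
\int u^2\,d^2r\le{\pi\over2}R^2c^2\;.\label{eq:ints}
\ee
The jumps of the strain at $r=a$ and $r=R$ can be smoothed at arbitrarily
small cost. We require ${\cal U}$ to contain this field for both
directions of $\bu_0$, and it is otherwise arbitrary. With $\bu_0$ along
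$\fo'$, eq.~(\ref{eq:var}) reads
\be
|\fo'|^2\le-\Lambda\,\bV\cdot\fo'\;,
\ee
and this is eq.~(\ref{eq:main}).

For fixed $a$ and $R\propto\lambda^{-1/2}$ we have
$c\approx2/\ln(1/\lambda)$, and the inertial term in $\Lambda$ is of order
$c^2$. If $\eta_*=o(\ln(1/\lambda))$, both $D$ and $D'$ tend to zero.
Together with Wexler's result this leaves only
$\rho_s\kappa\,\zh\times(\bv_V-\bv_s)$, which is the formula of
ref.~\cite{tangw}. Conversely, any further force that survives at zero
frequency, whether it comes from phonons, rotons or core states, requires
$\eta_*$ to diverge at least logarithmically. Excitations that never
collide have infinite viscosity, so the scattering calculations are not
contradicted. In a strictly two-dimensional fluid, long-time tails are
expected to make the viscosity grow like $[\ln(1/\lambda)]^{1/2}$
\cite{fns}, and that is slow enough for our conclusion to hold.

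Equation (\ref{eq:main}) can also be written as
${\rm Re}\,(D+iD')^{-1}\ge1/\Lambda$. To leading order in $\ell$ this is
what eq.~(\ref{eq:hv}) gives for $D_0\ge0$, with $\eta_*$ in place of
$\eta$. As $D_0+iD_0'$ ranges over the right half plane, the values given
by eq.~(\ref{eq:hv}) fill the disc. Within hydrodynamics, therefore,
neither the shape of the region nor the factor $4\pi$ can be improved
without some knowledge of the core.

\section{Forces due to colliding excitations}

We cannot prove that $\eta_*$ is bounded for an interacting Hamiltonian.
In this section we carry the argument to the end for the kinetic theory of
Landau and Khalatnikov \cite{khalatnikov}, and derive eq.~(\ref{eq:kin}).
The mean free path may be much larger than the core. The superfluid is
compressible and responds to the excitations, and the variation of its
density around the vortex is retained.

Outside some fixed core radius, the distribution $n(\br,\bp)$ of
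excitations, the density $\rho$ and the irrotational velocity $\bv_s$
satisfy
\bea
&&\partial_tn+\partial_\bp E\cdot\nabla n-\nabla E\cdot\partial_\bp n=I[n]\;,
\qquad E=\epsilon(p,\rho)+\bp\cdot\bv_s\;,\nonumber\\
&&\partial_t\rho+\nabla\cdot\bj=0\;,\qquad
\bj=\rho\bv_s+\int_p\bp\,n\;,\qquad
\partial_t\bv_s+\nabla(\mu+v_s^2/2)=0\;.
\eea
Apart from an isotropic term, the momentum flux is
$\Pi_{ik}=v_{si}j_k+\int_p p_i\,(\partial E/\partial p_k)\,n$. The
collisions are local, and conserve only energy and momentum. They give a
finite viscosity and thermal conductivity, which depend continuously on
$\rho$ and $\bv_s$.

The core may contain a wire or bound states, and may scatter the
excitations in any way. We ask only that it conserve momentum, apart from
the force on the pin, that it obey the second law, and that the pinned
vortex be thermodynamically stable. To state the last condition, let
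$\phi=(\delta n,\delta\rho,\delta\bv_s,\ldots)$ be the deviation from
equilibrium at the instantaneous position of the pin, and let
$\|\phi\|^2/2$ be its excess free energy. Let $|\phi|^2$ be the local sum
of $\delta\rho^2$, $\delta v_s^2$ and $\int_p\delta n^2/|n_0'|$, where
$n_0(E)$ is the equilibrium distribution. Stability means that a constant
times $\|\phi\|^2$ bounds both the integral of $|\phi|^2$ outside the core
and the square of the excess momentum inside it.

We use units in which a microscopic length, time and density are unity.
The symbols $C$ and $O$ refer to constants independent of $\lambda$, $a$,
$R$ and $\bV$. In equilibrium the superfluid velocity is
$\bv^0=\kappa\hat\theta/2\pi r+O(r^{-2})$. The densities $\rho$,
$\rho_s$, $\rho_n$ and the entropy density $s$ differ from their limits by
$O(r^{-2})$, their gradients are $O(r^{-3})$, and $\omega=O(r^{-4})$.

The balance of free energy now reads
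\be
W=\lambda\|\phi\|^2+\Delta\;,\label{eq:kpower}
\ee
where $\Delta$ is the dissipation. It is at least the integral over $r>a$
of the local dissipation $d$ due to collisions. The balance of
$\int\bu\cdot\bj$, with $\bu$ given by eq.~(\ref{eq:field}), has the same
form as eq.~(\ref{eq:balance}),
\be
\bu_0\cdot\fo'=\int\delta\Pi_{ik}e_{ik}-\lambda\int\bu\cdot\delta\bj
+O(a^{-2})V\;.\label{eq:kbalance}
\ee
The last term includes the difference between $\Gamma$ and
$\rho_s\kappa$. By eqs.~(\ref{eq:ints}) and (\ref{eq:kpower}), the second
term is at most $C\lambda^{1/2}(1+Rc)W^{1/2}$.

To deal with the first term we split $\delta n$ into two parts. One is
the change of a local equilibrium distribution, with drift velocity
$\bv_n$ and a shifted temperature. The other, $\delta n_\perp$, carries no
momentum or energy. This is a definition, and $\delta n_\perp$ is not
assumed to be the smaller part. In local equilibrium the momentum flux is
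$\rho_sv_{si}v_{sk}+\rho_nv_{ni}v_{nk}$ plus an isotropic term. Since
$\bv_n$ vanishes in the unperturbed state, the traceless part of the flux,
the mass current and the entropy current change by
\bea
\delta\Pi_{ik}&=&\sigma_{ik}
+\rho_s(v^0_i\,\delta v_{sk}+\delta v_{si}\,v^0_k)+O(r^{-2})|\phi|\;,
\label{eq:dpi}\\
\delta\bj&=&\rho_s\,\delta\bv_s+\rho_n\bv_n+O(r^{-1})|\phi|\;,\qquad
{\bf J}=s\bv_n+{\bf q}/T\;,\label{eq:dj}
\eea
where $\sigma$ and ${\bf q}$ are the stress and heat flux carried by
$\delta n_\perp$. We have $|e|\le C/r$, so the last term of
eq.~(\ref{eq:dpi}) contributes at most
\be
C\int_{r>a}r^{-3}|\phi|\,d^2r\le Ca^{-2}\|\phi\|
\le Ca^{-2}\lambda^{-1/2}W^{1/2}\;.\label{eq:tail}
\ee

The stress $\sigma$ is controlled by the collisions. Put
$\delta n_\perp=|n_0'|\nu$, and let $K$ be the linearized collision
operator, which is symmetric and positive with the weight $|n_0'|$. Then
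$d=\langle\nu,K\nu\rangle$ and
$\sigma_{ik}e_{ik}=\langle x,\nu\rangle$, where $x$ is
$e_{ik}p_i\,\partial\epsilon/\partial p_k$ with the collision invariants
projected out. The Schwarz inequality gives
\be
(\sigma_{ik}e_{ik})^2\le\langle x,K^{-1}x\rangle\,d
\le2\eta_a\,e_{ik}e_{ik}\,d\;.
\ee
The middle expression contains the Chapman--Enskog formula for the
viscosity, and $\eta_a$ is the largest value of that viscosity in $r>a$.
It tends to $\eta$ as $a\to\infty$. The inequality holds for every
distribution, however far it is from the hydrodynamic form. In the same
way $q^2\le Cd$. With eq.~(\ref{eq:ints}) we have
\be
\Bigl|\int\sigma_{ik}e_{ik}\Bigr|\le(4\pi\eta_ac\,W)^{1/2}\;.
\label{eq:visc}
\ee

The middle term of eq.~(\ref{eq:dpi}) is the one special to a vortex. It
is reversible, and it decays too slowly for an estimate like
eq.~(\ref{eq:tail}). We remove it with the conservation laws. Put
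$\tilde\bu=\bu-\bu_0$ and $\Theta=\tilde\bu\cdot\bv^0$. These vanish for
$r<a$, and $\Theta=O(r^{-1})$, $\nabla\Theta=O(r^{-2})$. Since $\bv^0$ and
$\delta\bv_s$ are irrotational,
\be
(v^0_i\,\delta v_{sk}+\delta v_{si}\,v^0_k)\,e_{ik}
=\delta\bv_s\cdot\nabla\Theta+\bv^0\cdot\nabla(\tilde\bu\cdot\delta\bv_s)
-\tilde\bu\cdot\nabla(\bv^0\cdot\delta\bv_s)\;.
\ee
Multiply by $\rho_s$ and integrate. The second term on the right gives
zero, because $\nabla\cdot(\rho_s\bv^0)=0$. The third gives the integral
of $(\tilde\bu\cdot\nabla\rho_s)(\bv^0\cdot\delta\bv_s)$, which is covered
by eq.~(\ref{eq:tail}). The surface terms vanish on a sequence of large
circles, since $\delta\bv_s$ is square integrable.

We are left with $\int\rho_s\,\delta\bv_s\cdot\nabla\Theta$. Replace
$\Theta$ by a function $\Theta_1$ that is cut off smoothly between
$r=1/\lambda$ and $2/\lambda$. This changes the integral by at most
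$C\lambda\|\phi\|\le C(\lambda W)^{1/2}$. If $b$ is the value of
$\rho_n/s$ at infinity, eq.~(\ref{eq:dj}) gives
\be
\rho_s\,\delta\bv_s=\delta\bj-b{\bf J}+b{\bf q}/T+O(r^{-1})|\phi|\;.
\ee
The last term is again covered by eq.~(\ref{eq:tail}), and the heat flux
contributes at most $Ca^{-1}W^{1/2}$. Entropy is conserved to first order
in $\bV$, as is mass, and the equilibrium profiles move with the pin, so
\be
\nabla\cdot(\delta\bj-b{\bf J})=-\lambda(\delta\rho-b\,\delta s)
+\bV\cdot\nabla(\rho-bs)\;.
\ee
An integration by parts, with $\int\Theta_1^2\le C\ln(1/\lambda)$, now
gives
\be
\Bigl|\int(\delta\bj-b{\bf J})\cdot\nabla\Theta_1\Bigr|
\le C[\lambda\ln(1/\lambda)\,W]^{1/2}+Ca^{-2}V\;.
\ee

Collecting these terms, and taking $\bu_0$ along $\fo'$, we have
\be
|\fo'|\le W^{1/2}\Bigl\{(4\pi\eta_ac)^{1/2}
+C\Bigl[{1\over a}+{1\over a^2\lambda^{1/2}}
+\bigl(\lambda\ln{1\over\lambda}\bigr)^{1/2}+\lambda^{1/2}Rc\Bigr]\Bigr\}
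+{CV\over a^2}\;.
\ee
Choose $R=\lambda^{-1/2}$ and $a=\lambda^{-1/4}\ln(1/\lambda)$. Then
$c=[4+o(1)]/\ln(1/\lambda)$, and every term in the square bracket is
$O(1/\ln(1/\lambda))$, which is small compared with $c^{1/2}$. Hence
\be
|\fo'|\le(\Lambda W)^{1/2}+\varepsilon V\;,
\ee
with $\Lambda$ given by eq.~(\ref{eq:kin}) and
$\varepsilon=O(\lambda^{1/2})$. Since $W\le|\fo'|V$, this implies
$|\fo'|\le(\Lambda+2\varepsilon)V$. Squaring it then gives
$D^2+D'^2\le\Lambda D+O(\lambda^{1/2})$. In particular,
\be
|D'|\le{8\pi\eta+o(1)\over\ln(1/\lambda)}\;.
\ee

No scattering cross section or inner boundary condition has been used. The
region where the collisionless behavior gives way to hydrodynamics enters
only through the fact that it cannot produce negative dissipation.

The diameter (\ref{eq:kin}) is twice the hydrodynamic value. The factor is
lost in eq.~(\ref{eq:tail}), which forces $a$ to grow as a power of
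$1/\lambda$. All the terms estimated there come from variations of
$\rho_s$, $\rho_n$ and $s$, which were neglected in ref.~\cite{tgvfr}. If
they are neglected here too, we can take $a=\ln(1/\lambda)$, and $16\pi$
becomes $8\pi$.

\section{Disordered substrates}

Reference \cite{tangw} held out no hope of exact results in the presence
of disorder. The force cannot be expected to have a universal value in
that case, but the relations of secs.~3 and 4 survive.

Add to $H$ a random potential $U_d(\br)$ whose distribution is
translation invariant, and include the average over $U_d$ in the scalar
product. The product is still positive, and $L$ is still antisymmetric.
Equation (\ref{eq:ward}) holds if
\be
S[\bu]\to S[\bu]-\sum_\alpha\bu(\br_\alpha)\cdot\nabla U_d(\br_\alpha)\;.
\ee
The current in a particular sample does not move rigidly with the pin,
but its average does, and only the average enters
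eqs.~(\ref{eq:s1})--(\ref{eq:s3}). Equation (\ref{eq:identity}) is
therefore exact for the averaged force, with $\Gamma$ the averaged
equilibrium circulation.

The operator $S[\bu]$ now depends on $\bu$ as well as on its strain. In
place of eq.~(\ref{eq:eta}), let $\eta_*$ and $\gamma_*$ be any constants
for which
\be
\Sigma^2\le\Delta\int(2\eta_*e_{ik}e_{ik}+\gamma_*u^2)\,d^2r\;,
\ee
so that $\gamma_*$ measures the friction against the substrate. The
argument of sec.~4 goes through unchanged, and gives eq.~(\ref{eq:main})
with $\lambda\rho_*$ replaced by $\lambda\rho_*+\gamma_*$. If these
constants apply as $\lambda\to0$ with $R=(\eta_*/\gamma_*)^{1/2}>a$, the
diameter of the disc in steady motion is
\be
\Lambda=4\pi\eta_*c\,(1+c/8)\;,\qquad
\ell={1\over2}\ln{\eta_*\over\gamma_*a^2}\;.
\ee
The substrate sets the outer cutoff, as it does for an obstacle in a
viscous electron liquid \cite{lucas}.

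\section{Conclusions}

The formula of Thouless, Ao and Niu is the equilibrium part of an exact
identity, and the rest of that identity is governed by the shear stress
outside the core. The drag and the additional transverse force lie in a
disc whose diameter is a viscosity divided by a logarithm. For the
many-body system this inequality follows from linear response and three
properties of the equilibrium state. The vanishing of the additional force
at zero frequency needs one more condition, that $\eta_*$ grow more slowly
than the logarithm, and we have not proved this for a microscopic
Hamiltonian. In kinetic theory the vanishing is proved from the finite
transport coefficients of the uniform fluid.

The approach to the limit is slow. The bound excludes the Iordanskii value
of $D'$ only when $\ln(R/a)$ exceeds about $2\pi\eta/\rho_n\kappa$. In a
cold superfluid this cannot be reached in any laboratory, and our result
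gives no reason to abandon the scattering theory there.

For a fixed core, eq.~(\ref{eq:hv}) predicts that $D'$ eventually falls as
the inverse square of the logarithm. We have not proved this finer law,
which needs a lower bound on the friction of the core as well as an upper
bound on the viscosity. Nor have we treated undamped oscillations,
velocities beyond linear response, or charged systems. The second of these
looks the most accessible, since the argument of sec.~5 rests on the
balance of momentum and the second law, and neither is restricted to small
velocities.

\end{document}
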